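\documentclass[10pt]{amsart}

\newcommand{\Lie}[2]{\mathcal{L}_{#1} #2}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\amb}{\mathcal{O}}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Short-time existence]{An Elementary Proof of Short-Time Existence for Higher-Order Geometric Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bahuaud and Helliwell that the flow generated by a polynomial natural tensor has a smooth short-time solution whenever the DeTurck trick makes its linearization strongly parabolic.  The adjusted flow is approximated by ordinary differential equations, and one inequality bounds all spatial derivatives of their solutions on a common time interval.  The flow may be fully nonlinear and of any even order.  No linear parabolic theory is used.
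\end{abstract}

\maketitle


\section{Introduction}

The first question about a geometric flow is whether it starts.  For Ricci flow this was answered by Richard Hamilton \cite{Hamilton}, and then more simply by Dennis DeTurck \cite{DeTurck}.  Eric Bahuaud and Dylan Helliwell carried DeTurck's method over to a large class of higher-order flows.  In this article, we give an elementary proof of their main result \cite[Theorem A]{BH1}:

\begin{main} \label{maintheorem}
In dimension $n$, let $T = T(g)$ be a polynomial natural symmetric two-tensor and $W = W(g,h)$ a polynomial natural vector field.  Suppose that for every metric $h$, the linearization of $-(T + \Lie{W}{g})$ at $g = h$ is strongly elliptic of order $2m$.  Then for every smooth metric $h$ on a compact $n$-manifold $M$, there is a $\tau > 0$ such that
\begin{equation}
\tag{$\ast$} \label{originalflow}
\left\{ \begin{aligned}
\partial_t g &= T \\
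g(0) &= h
\end{aligned} \right.
\end{equation}
has a solution that is smooth on $M \times [0,\tau]$.
\end{main}

The conventions are those of \cite{BH1}.  Thus $M$ has no boundary, $m \geq 1$, and $2m$ is the order of $T$, as fixed at the start of \cite[Section 4]{BH1}.  We put no restriction on the order of $W$.  The proof also allows $T$ to have higher order if $T + \Lie{W}{g}$ has order $2m$ in $g$, which is the property used in \cite[Section 4.1]{BH1}.  The minus sign selects the forward direction of time; it is implicit in \cite{BH1} and explicit in \cite{BH2}.

The analytic content of Theorem \ref{maintheorem} is the following statement, which we prove in full.

\begin{main} \label{pdetheorem}
Let $F$ be a smooth nonlinear differential operator of order $2m$, defined near the zero section of a vector bundle over $M$, and let $L_0$ be its linearization at zero.  If $-L_0$ is strongly elliptic, then there is a $\tau > 0$ such that
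\begin{equation}
\tag{$\ast \ast$} \label{pde}
\left\{ \begin{aligned}
\partial_t u &= F(u) \\
u(0) &= 0
\end{aligned} \right.
\end{equation}
has a solution that is smooth on $M \times [0,\tau]$.
\end{main}

Theorem \ref{pdetheorem} is known; see Hong Huang \cite[Theorem 1.1]{Huang} and the references there.  The proofs in \cite{BH1} and \cite{Huang} have three stages: Schauder theory for linear parabolic systems of order $2m$, a contraction argument in parabolic H\"older spaces, and a bootstrap by parabolic regularity.  For quasilinear equations, Carlo Mantegazza and Luca Martinazzi \cite{MM} replace the first two stages by linear theory in parabolic Sobolev spaces and the inverse function theorem.  The recent treatment of Ricci flow by Bennett Chow, Yuan Liao and Ziyang Qin \cite{CLQ} uses spectral Sobolev norms, as we do, together with maximal regularity and a fixed point.

Our proof needs none of the three stages.  It rests on the observation that the rate of growth of a high Sobolev norm of $u$ is bounded above in terms of roughly \emph{half} as many derivatives of $u$.  We project \eqref{pde} onto finitely many eigensections of the Laplacian.  One application of the bound gives a common existence time for the resulting ordinary differential equations, and induction controls all higher norms for that same time.  The Arzel\`a--Ascoli theorem then produces a smooth solution.  Beyond calculus, we quote only the spectral theory of the Laplacian, the Sobolev embedding theorem, and G{\aa}rding's inequality for one fixed operator with smooth coefficients.

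The scheme is the classical Galerkin energy method, put in abstract form by Tosio Kato and Chi Yuen Lai \cite{KatoLai}.  Melanie Graf, Michael Kunzinger and Darko Mitrovi\'c \cite{GKM} use it to construct weak solutions of parabolic equations on manifolds.  The closest earlier argument is Michael Taylor's for second-order systems \cite[Chapter 7]{Taylor1}, \cite[Chapter 15]{Taylor2}, which combines approximating ordinary differential equations with Moser and commutator estimates, and with paradifferential calculus in the fully nonlinear case.  We avoid these tools by combining two familiar devices.  The first is to pair the linearized operator with a power of the Laplacian of the same order.  This goes back to P.~E.~Sobolevskii's operators forming an acute angle \cite{Sobolevskii}, and it underlies the uniqueness proofs in \cite{MM, BH2}.  The second, common in the study of nonlinear wave equations, is that only one factor of a product can receive more than half of the derivatives.  Our contribution is the resulting proof of Proposition \ref{energy}, which yields existence and smoothness together.

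Section \ref{background} fixes notation and states the three elliptic facts.  The energy inequality is proved in Section \ref{energysection}, and Theorems \ref{maintheorem} and \ref{pdetheorem} in Section \ref{mainthm}.  Finally, Section \ref{applications} recalls how the two families of flows in \cite{BH1} satisfy the hypothesis.


\section{Background} \label{background}

Let $(M,h)$ be a compact Riemannian $n$-manifold and $E$ a real vector bundle over $M$ with a fiber metric.  For Theorem \ref{maintheorem}, $E$ is the bundle $\Sigma^2(M)$ of symmetric two-tensors.  Sections are smooth, and $\ip{\cdot}{\cdot}$ is the $L^2$ inner product.  We cover $M$ by finitely many charts that trivialize $E$, each relatively compact in a larger such chart.  The $C^k$ norm $|u|_k$ is the supremum of $|\partial^{\beta} u|$ over these charts and over $|\beta| \leq k$.

\subsection{Polynomial Natural Tensors}

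A tensor built from one or more metrics is \textit{natural} if its construction commutes with pullback by diffeomorphisms.  It is \textit{polynomial of order $k$} if its components are polynomials in those of the metrics, their inverses, and their coordinate derivatives up to order $k$.  We use only that $T(\theta^* g) = \theta^* T(g)$ for diffeomorphisms $\theta$, and that $T$ and $W$ depend smoothly on finitely many derivatives of $g$.

\subsection{Strongly Elliptic Operators}

In a chart, write $Ju = (\partial^{\beta} u)_{|\beta| \leq 2m}$.  An operator $F$ as in Theorem \ref{pdetheorem} sends each section $u$ with $|u|_{2m}$ small to a section of $E$, given in each chart by $F(u) = f(x, Ju)$ with $f$ smooth.  Its linearization at $u$ is
\begin{equation} \label{linearization}
L_u w = \sum_{|\beta| \leq 2m} f_{\beta}(x, Ju) \, \partial^{\beta} w,
\end{equation}
where the matrix $f_{\beta}$ is the derivative of $f$ with respect to the variable $\partial^{\beta} u$.

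A linear operator $P = \sum_{|\beta| \leq 2k} a_{\beta}(x) \partial^{\beta}$ on sections of $E$ is \textit{strongly elliptic} if its principal symbol $\sigma(\xi) = (-1)^k \sum_{|\beta| = 2k} a_{\beta}(x) \xi^{\beta}$ satisfies $(\sigma(\xi) \eta, \eta) > 0$ for all $x \in M$ and all nonzero $\xi \in T_x^*M$ and $\eta \in E_x$.  In \cite{BH1} this is required chart by chart, with the Euclidean inner product on components.  The expression $(\sigma(\xi)\eta, \eta)$ is linear in the inner product, so gluing these inner products by a partition of unity gives a fiber metric for which our condition holds.  Any such fiber metric will do.

\subsection{Sobolev Norms and G{\aa}rding's Inequality}

Choose a metric connection $\nabla$ on $E$ and set $\Lambda = 1 + \nabla^* \nabla$.  This operator is symmetric, and its principal symbol is the scalar $|\xi|^2$.  We use the following textbook facts.  See \cite[Chapter III, \S\S 2, 5]{LM} for the first two, and \cite[Appendix]{Kodaira} for the third.

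\begin{enumerate}
\item[(E1)] $L^2(E)$ has an orthonormal basis of smooth sections $e_j$ with $\Lambda e_j = \lambda_j e_j$ and $\lambda_j \geq 1$.  For each integer $k \geq 0$, the norm defined by
\[
\|u\|_k^2 = \ip{\Lambda^k u}{u} = \sum_j \lambda_j^k \ip{u}{e_j}^2
\]
is equivalent to the usual $H^k$ norm, the sum over the charts of the $L^2$ norms of $\partial^{\beta} u$ for $|\beta| \leq k$.
\item[(E2)] (Sobolev) If $k > j + n/2$, then $|u|_j \leq C \|u\|_k$, with $C$ independent of $u$.
\item[(E3)] (G{\aa}rding) If $P$ is strongly elliptic of order $2k$ with smooth coefficients, there are $c, K > 0$ such that $\ip{Pw}{w} \geq c \|w\|_k^2 - K \|w\|_0^2$ for all $w$.
\end{enumerate}

The norms $\|u\|_k$ increase with $k$, and $\|\Lambda^l u\|_k = \|u\|_{k+2l}$.  For $k \geq 1$ and $\varepsilon > 0$, separating the cases $\lambda_j \geq 1/\varepsilon$ and $\lambda_j < 1/\varepsilon$ gives
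\begin{equation} \label{interpolation}
\|u\|_{k-1}^2 \leq \varepsilon \|u\|_k^2 + \varepsilon^{1-k} \|u\|_0^2.
\end{equation}


\section{The Energy Inequality} \label{energysection}

Let $F$ be as in Theorem \ref{pdetheorem}.  We first choose the neighborhood of zero in which to work.  The principal symbol of $-\Lambda^m L_0$ is $|\xi|^{2m}$ times that of $-L_0$, so this operator is strongly elliptic of order $4m$.  By (E3) there are $c, K > 0$ with
\[
\ip{L_0 w}{\Lambda^m w} \leq -2c \|w\|_{2m}^2 + K \|w\|_0^2
\]
for all $w$.  By \eqref{linearization}, the coefficients of $L_u$ tend uniformly to those of $L_0$ as $|u|_{2m} \to 0$.  We may therefore fix $\delta > 0$ such that $F(u)$ is defined for $|u|_{2m} < 2\delta$, and $\|(L_u - L_0) w\|_0 \leq c \|w\|_{2m}$ for $|u|_{2m} \leq \delta$ and all $w$.  Since $\|\Lambda^m w\|_0 = \|w\|_{2m}$, the Cauchy--Schwarz inequality gives
\begin{equation} \label{angle}
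\ip{L_u w}{\Lambda^m w} \leq -c \|w\|_{2m}^2 + K \|w\|_0^2 \qquad \text{whenever } |u|_{2m} \leq \delta.
\end{equation}
This one $\delta$ serves for Sobolev norms of arbitrarily high order.

\begin{prop} \label{energy}
For every integer $l \geq 1$ and every $B > 0$ there is a constant $C(l,B) > 0$ such that
\[
\ip{F(u)}{\Lambda^{2l+m} u} \leq C(l,B)
\]
for all sections $u$ with $|u|_{2m} \leq \delta$ and $|u|_{l+2m} \leq B$.
\end{prop}

\begin{proof}
Constants $C$ may depend on $l$ and $B$, but not on $u$.  Put
\[
s = 2l + 2m, \qquad w = \Lambda^l u, \qquad R = \Lambda^l F(u) - L_u w.
\]
We claim that
\begin{equation} \label{remainder}
\|R\|_0 \leq C (1 + \|u\|_{s-1}).
\end{equation}

Work in a chart and suppress component indices.  By a \textit{monomial} we mean an expression
\[
a(x, Ju) \, \partial^{\gamma_1} u \cdots \partial^{\gamma_p} u, \qquad p \geq 0, \quad |\gamma_i| > 2m,
\]
with $a$ smooth.  Its \textit{weight} is $\sum_i (|\gamma_i| - 2m)$.  The expression $F(u)$ has weight zero, and by the chain rule each differentiation raises weights by at most one.  So $\Lambda^l F(u)$ is a finite sum of monomials of weight at most $2l$.  By \eqref{linearization}, so is $L_u w$.

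The top order part of $\Lambda^l$ is $\sum_{|\alpha| = 2l} b_{\alpha}(x) \partial^{\alpha}$, where the $b_{\alpha}$ are scalars and hence commute with the $f_{\beta}$.  The derivatives of $u$ of order $s$ therefore enter $\Lambda^l F(u)$ and $L_u w$ through the same sum
\[
\sum_{|\alpha| = 2l} \sum_{|\beta| = 2m} b_{\alpha}(x) f_{\beta}(x, Ju) \, \partial^{\alpha + \beta} u,
\]
and they cancel in $R$.  Thus $R$ is a sum of monomials of weight at most $2l$ in which every $|\gamma_i| \leq s-1$.  In each of these, at most one factor has $|\gamma_i| > l + 2m$, since two would make the weight exceed $2l$.  The other factors are bounded by $B$, and $a(x,Ju)$ is bounded because $|u|_{2m} \leq \delta$.  Hence $|R| \leq C (1 + \sum_{|\gamma| \leq s-1} |\partial^{\gamma} u|)$ pointwise, which proves \eqref{remainder}.

Now $\|w\|_{2m} = \|u\|_s$ and $\|w\|_0 \leq \|u\|_{s-1}$.  Using \eqref{angle}, \eqref{remainder} and Young's inequality, we find
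\begin{align*}
\ip{F(u)}{\Lambda^{2l+m} u} &= \ip{L_u w}{\Lambda^m w} + \ip{R}{\Lambda^m w} \\
&\leq -c \|u\|_s^2 + K \|u\|_{s-1}^2 + C (1 + \|u\|_{s-1}) \|u\|_s \\
&\leq -\tfrac{c}{2} \|u\|_s^2 + C (1 + \|u\|_{s-1}^2).
\end{align*}
By \eqref{interpolation} the last line is at most $C(1 + \|u\|_0^2)$, which is bounded since $|u|_{2m} \leq \delta$.
\end{proof}


\section{The Main Theorem} \label{mainthm}

The proof of Theorem \ref{maintheorem} has four short parts.  We put the adjusted flow in the form \eqref{pde}, solve its finite-dimensional approximations, pass to the limit, and pull back by diffeomorphisms.  The middle two parts prove Theorem \ref{pdetheorem}.

\subsection{Preparing the Adjusted Flow}

We write $g = h + u$, which is a metric when $|u|_0$ is small, and set
\begin{equation} \label{adjusted}
F(u) = T(g) + \Lie{X(u)}{g}
\end{equation}
for a vector field $X(u)$.  If $T + \Lie{W}{g}$ has order $2m$ in $g$, we take $X(u) = W(g,h)$, and $F$ satisfies the hypotheses of Theorem \ref{pdetheorem}.

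Otherwise $T$ has order $2m$, but $W$ contains terms of high order that the linearization does not see.  We discard them by taking $X(u) = W(h,h) + W'u$, where a prime denotes linearization in $g$ at $g = h$.  Then $F$ has the same linearization as $T + \Lie{W}{g}$, namely
\[
L_0 v = T' v + \Lie{W'v}{h} + \Lie{W(h,h)}{v}.
\]
As $L_0$ and $T'$ have order at most $2m$, so does $v \mapsto \Lie{W'v}{h}$.  The first-order operator $Y \mapsto \Lie{Y}{h}$ has principal symbol proportional to $Y \mapsto \xi \otimes Y^{\flat} + Y^{\flat} \otimes \xi$, which is injective for $\xi \neq 0$.  So $W'$ has order at most $2m-1$.  Hence $F$ has order $2m$ and again satisfies the hypotheses of Theorem \ref{pdetheorem}.

\subsection{Solving the Approximate Flows}

Let $F$ be any operator as in Theorem \ref{pdetheorem}, and let $\Pi_N$ be the $L^2$-orthogonal projection onto $V_N = \mathrm{span}(e_1, \ldots, e_N)$.  The system
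\begin{equation} \label{galerkin}
\left\{ \begin{aligned}
\partial_t u_N &= \Pi_N F(u_N) \\
u_N(0) &= 0
\end{aligned} \right.
\end{equation}
is a smooth ordinary differential equation on the open subset $\{ |u|_{2m} < 2\delta \}$ of the finite-dimensional space $V_N$.

\begin{lemma} \label{bounds}
There is a $\tau > 0$ such that, for every $N$, the solution of \eqref{galerkin} exists on $[0,\tau]$ and satisfies $|u_N|_{2m} \leq \delta$ there.  For each $k$, the norm $\|u_N(t)\|_k$ is bounded independently of $N$ and of $t \in [0,\tau]$.
\end{lemma}

\begin{proof}
Since $\Lambda^{2l+m} u_N$ lies in $V_N$, the projection drops out of the identity
\begin{equation} \label{growth}
\frac{d}{dt} \|u_N\|_{2l+m}^2 = 2 \ip{\Pi_N F(u_N)}{\Lambda^{2l+m} u_N} = 2 \ip{F(u_N)}{\Lambda^{2l+m} u_N}.
\end{equation}
Fix an integer $l_0 > m + 2 + n/2$.  By (E2) there are constants $A_l$ with
\begin{equation} \label{sobolev}
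|u|_{l+2m} \leq A_l \|u\|_{2(l-1)+m} \qquad \text{for } l \geq l_0.
\end{equation}
Set $\rho = \delta / A_{l_0}$ and $\tau = \rho^2 / (4 C(l_0, \delta))$.

On the compact ball $\{ \|u\|_{2l_0+m} \leq \rho \}$ of $V_N$ we have $|u|_{2m} \leq |u|_{l_0+2m} \leq \delta$.  As long as $u_N$ stays in this ball and $t \leq \tau$, Proposition \ref{energy} and \eqref{growth} give
\[
\|u_N(t)\|_{2l_0+m}^2 \leq 2 C(l_0,\delta) \, t \leq \rho^2/2.
\]
So $u_N$ cannot reach the boundary of the ball by time $\tau$.  It therefore exists, and stays in the ball, on all of $[0,\tau]$.

Now let $l > l_0$, and suppose that $\|u_N\|_{2(l-1)+m}$ is bounded on $[0,\tau]$ uniformly in $N$.  By \eqref{sobolev} we have a uniform bound $|u_N|_{l+2m} \leq B$.  Proposition \ref{energy} and \eqref{growth} then give $\|u_N\|_{2l+m}^2 \leq 2 C(l,B) \tau$.  Induction on $l$ completes the proof.
\end{proof}

\subsection{Convergence and Regularity}

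By Lemma \ref{bounds} and (E2), the sections $u_N$, and hence $F(u_N)$, are uniformly bounded in every norm $|\cdot|_k$.  By (E1), $\Pi_N$ increases none of the norms $\|\cdot\|_k$.  So the sections $\partial_t u_N = \Pi_N F(u_N)$ are also uniformly bounded in every $\|\cdot\|_k$, and thus in every $|\cdot|_k$.

By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence of $u_N$ converges uniformly on $M \times [0,\tau]$, together with all spatial derivatives, to a limit $u$ with $|u|_{2m} \leq \delta$.  Along this subsequence $F(u_N) \to F(u)$ uniformly.  For $N \geq j$ we have $\ip{u_N(t)}{e_j} = \int_0^t \ip{F(u_N(r))}{e_j} \, dr$.  Passing to the limit for each $j$ gives
\begin{equation} \label{integral}
u(t) = \int_0^t F(u(r)) \, dr.
\end{equation}

Suppose that $\partial_t^i \partial^{\alpha} u$ exists and is continuous for $0 \leq t \leq \tau$, for all $i \leq p$ and all $\alpha$.  We have just seen this for $p = 0$.  By the chain rule $F(u)$ has the same property, so by \eqref{integral} $u$ has it with $p+1$ in place of $p$.  Thus $u$ is smooth on $M \times [0,\tau]$ and solves \eqref{pde}.  This proves Theorem \ref{pdetheorem}. \qed

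\subsection{The DeTurck Trick}

We conclude as in \cite{DeTurck}.  Let $u$ be the solution given by Theorem \ref{pdetheorem} for the operator \eqref{adjusted}, and put $g = h + u$ and $X_t = X(u(t))$.  The vector field $X_t$ is smooth on $M \times [0,\tau]$ and $M$ is compact, so there is a smooth family of diffeomorphisms $\theta_t$, $0 \leq t \leq \tau$, with $\partial_t \theta_t = -X_t \circ \theta_t$ and $\theta_0 = \mathrm{id}$.  The metrics $\bar{g} = \theta_t^* g$ satisfy $\bar{g}(0) = h$ and, by naturality,
\[
\partial_t \bar{g} = \theta_t^* \left( \partial_t g - \Lie{X_t}{g} \right) = \theta_t^* \, T(g) = T(\bar{g}).
\]
So $\bar{g}$ is a smooth solution of \eqref{originalflow}, and Theorem \ref{maintheorem} is proved. \qed


\section{Applications} \label{applications}

We close by recalling from \cite[Section 5]{BH1} the two families to which the theorem was first applied.  Here $\nabla$, $\Delta = g^{ij} \nabla_i \nabla_j$, and the scalar curvature $S$ are those of $g$.

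\subsection{Powers of the Laplacian of Ricci}

Let $T = 2(-1)^{p+1} \Delta^p Ric$ with $p \geq 0$.  DeTurck's vector field $V^k = g^{ij} (\Gamma(g)_{ij}^k - \Gamma(h)_{ij}^k)$ satisfies $-2 Ric + \Lie{V}{g} = g^{ij} \partial_i \partial_j g$ modulo terms of first order in $g$.  Take $W = (-1)^p \Delta^p V$.  Covariant derivatives commute at top order, so modulo terms of order $2p+1$ in $g$,
\[
T + \Lie{W}{g} = (-1)^p \Delta^p (-2 Ric + \Lie{V}{g}) = (-1)^p (g^{ij} \partial_i \partial_j)^{p+1} g.
\]
The linearization of $-(T + \Lie{W}{g})$ at $h$ thus has principal symbol $|\xi|^{2p+2}$, and Theorem \ref{maintheorem} applies.

\subsection{The Ambient Obstruction Tensor}

Let $n = 2p+2 \geq 4$.  With the normalization of \cite{BH1}, the ambient obstruction tensor (see \cite{GH}) is, modulo terms of order $n-1$,
\[
\amb_n = (-1)^{p+1} c_n \left( 2(n-1) \Delta^p Ric - (\Delta^p S) g - (n-2) \nabla^2 \Delta^{p-1} S \right),
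\]
where $c_n^{-1} = 2^p (p-1)! \, (n-1)(n-2)$.  Let $T = \amb_n + (-1)^{p+1} c_n (\Delta^p S) g$.  The middle term cancels, and the Hessian term equals $\Lie{Y}{g}$, where $Y$ is a constant multiple of the gradient of $\Delta^{p-1} S$.  With $W = (-1)^p (n-1) c_n \Delta^p V - Y$, the previous computation gives the principal symbol $(n-1) c_n |\xi|^n$, and Theorem \ref{maintheorem} applies again.  For $n = 4$, $\amb_4$ is the Bach tensor and the flow is $\partial_t g = \amb_4 + \frac{1}{12} (\Delta S) g$.


\end{document}
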